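\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{New bielliptic and abelian surfaces in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The first smooth nonminimal bielliptic surfaces in $\PP^4$ were found in 1993 by Aure, Decker, Hulek, Popescu and Ranestad \cite{A1}. They have degree 15 and are blow-ups of Serrano's surfaces of degree 10 \cite{Se}, whose group is $\ZZ_3\times\ZZ_3$. On the abelian side there are the Horrocks--Mumford surfaces of degree 10 \cite{HM} and two families of degree 15 \cite{Po}, \cite{A2}. We know of no other smooth abelian or bielliptic surfaces in $\PP^4$ in the literature (compare the list of irregular surfaces in \cite{AR}). In all these examples the exceptional curves are disjoint lines.

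In this paper we construct three further families. \emph{Every bielliptic surface with group $\ZZ_4\times\ZZ_2$ has a smooth model of degree 12 in $\PP^4$} (Theorem \ref{b12}), and \emph{there are smooth abelian surfaces of degrees 12 and 13 in $\PP^4$} (Theorems \ref{a12} and \ref{a13}). Twelve is the least possible degree of a nonminimal surface of either kind (Proposition \ref{eleven}).

We then show that this completes the list of degrees, and the list of groups, for surfaces whose exceptional curves are disjoint lines (Theorems \ref{degrees} and \ref{types}):
\[
\begin{array}{c|c|c|c|c}
\text{degree}&\text{sectional genus}&\text{lines}&\text{abelian}&\text{bielliptic}\\ \hline
10&6&0&\text{\cite{HM}}&\text{\cite{Se}}\\
12&11&8&\text{Theorem \ref{a12}}&\text{Theorem \ref{b12}}\\
13&14&13&\text{Theorem \ref{a13}}&\text{none}\\
15&21&25&\text{\cite{HM}, \cite{A2}}&\text{\cite{A1}}
\end{array}
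\]
A bielliptic surface has such a model if and only if its group is $\ZZ_3\times\ZZ_3$ or $\ZZ_4\times\ZZ_2$.

The constructions do not use the Heisenberg group of level 5. In each case the double point number vanishes, so that it is enough to exclude a double curve. The surfaces of degree 12 contain a plane quartic which a double curve would have to miss, and we get a contradiction by moving the quartic in a pencil. The surfaces of degree 13 lie in the fourth symmetric product of a hyperelliptic curve of genus 4. Their coordinates are the square roots familiar from the Neumann system \cite{Mum}. The classification rests on Bogomolov's inequality for a syzygy bundle, in the spirit of Lazarsfeld \cite{La} and Reider \cite{Re}.

Two questions are left open. If exceptional curves of higher degree are allowed, we prove only the lower bound 12. And we do not decide whether the group $\ZZ_3\times\ZZ_3$ also occurs in degree 12.

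\setcounter{section}{-1}
\section{Notation and standard facts}

We work over $\mathbb C$. Let $S$ be a minimal abelian or bielliptic surface. Its intersection form is even, effective divisors are nef, and irreducible curves of square zero are smooth elliptic. An effective divisor $M$ with $M^2>0$ is ample, and $h^0(M)=M^2/2$.

A bielliptic surface $S=(E\times F)/G$ has the Albanese fibration $f\colon S\to B=E/G$ with fibre $F$, and a fibration over $\PP^1$ with general fibre $A\cong E$. Let $\mu$ be the order of $K_S$ and $\nu=|G|/\mu$. Then $\nu=3$ for $\ZZ_3\times\ZZ_3$, $\nu=2$ for $\ZZ_2\times\ZZ_2$ and $\ZZ_4\times\ZZ_2$, and $\nu=1$ otherwise. There is a multiple fibre $\mu A_1$, and $A_1$, $F/\nu$ is a basis of $\operatorname{Num}S$ \cite{Se}. The class $(p,q)=pA_1+qF/\nu$ satisfies
\[
(p,q)^2=2pq,\qquad (p,q)\cdot F=\nu p,\qquad (p,q)\cdot A_1=q .
\]

Let $\pi\colon X\to S$ be a composition of $n$ blow-ups, with total exceptional curves $e_i$. We call $X$ abelian or bielliptic if $S$ is. Let $\varphi\colon X\to\PP^4$ be a morphism with hyperplane class $H=\pi^*L-\sum a_ie_i$ and degree $d=H^2$. Its double point number is
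\begin{equation}\label{dp}
d^2-10d-5HK_X-K_X^2+c_2(X)=d(d-10)-\sum(5a_i-2).
\end{equation}
This vanishes for an embedding. We say that $X\subset\PP^4$ has \emph{only exceptional lines} if all $a_i=1$, that is, if the $e_i$ are disjoint lines.

Let $N(\varphi)$ be the closed set of those $x\in X$ for which the scheme $\varphi^{-1}\varphi(x)$ is not the reduced point $x$.

\begin{Lemma}\label{finite}
If \eqref{dp} vanishes and $N(\varphi)$ is finite, then $\varphi$ is an embedding.
\end{Lemma}

\begin{proof}
Blow up the diagonal of $X\times X$, with exceptional divisor $D$, and let $W$ be the double point scheme. It projects onto $N(\varphi)$ and carries a residual intersection class of degree \eqref{dp} \cite[Theorem 9.3]{Fu}. Choose an affine chart containing $\varphi(N(\varphi))$. Near $W$, the differences of the coordinates form a section of $\cO(-D)^{\oplus4}$ with zero scheme $W$, and the residual class is its localized top Chern class. Now $W$ lies in finitely many fibres of the blow-up, so $\cO(-D)$ is ample on $W$. Hence the class has positive degree unless $W$ is empty \cite[Theorem 12.1]{Fu}.
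\end{proof}

Stability will mean slope stability. We recall Bogomolov's inequality and its limiting case.

\begin{Lemma}\label{flat}
A semistable torsion free sheaf of rank $r$ on $S$ satisfies $2rc_2\ge(r-1)c_1^2$. If equality holds, its stable factors are projectively flat bundles with the same numerical class $c_1/r$. If moreover $c_1$ is ample, then $h^0=\chi=c_1^2/2-c_2$.
\end{Lemma}

Indeed, by the Hodge index theorem equality passes to the stable factors and their double duals. Their Hermite--Einstein metrics are then projectively flat, and Nakano vanishing applies (see \cite{Kob}).

\section{Surfaces of degree 12}

In this section $S$ is abelian, or bielliptic with $\mu=4$. We are given a fibration $f\colon S\to B$ onto an elliptic curve, with connected fibres $F$, and write $K_S=f^*\kappa$. We are also given a pencil $|R|=\{R_t\}$ with four distinct base points and
\[
R^2=R\cdot F=4 .
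\]
Its general member is smooth of genus 3. Let $\widetilde S\to\PP^1$ be the fibration obtained by blowing up the base points, with exceptional curves $\varepsilon_1,\dots,\varepsilon_4$ and fibre class $\widetilde R$.

\begin{Lemma}\label{nonhyp}
The general $R_t$ is not hyperelliptic.
\end{Lemma}

\begin{proof}
Otherwise the hyperelliptic involutions define a birational, hence biregular, involution of $S$. It acts as $-1$ on $H^0(\Omega_S)\subset H^0(K_{R_t})$. If $S$ is bielliptic, it inverts $\Pic^0B$ and preserves $\kappa$, which has order 4. This is impossible. If $S$ is abelian, its fixed points are isolated. Then the general $R_t$ contains at most four of them, instead of eight.
\end{proof}

Let $R=R_t$ be smooth and $f_t=f|_R$. Adjunction gives
\[
0\to\kappa\to f_*K_S(R)\to f_{t*}K_R\xrightarrow{\ \Tr\ }\cO_B\to0 .
\]
So $f_{t*}K_R$ has rank 4, and its determinant $Q$ has degree 2 and does not depend on $t$. The evaluation map $H^0(K_R)\otimes\cO_B\to f_{t*}K_R$ drops rank at $b$ exactly if $f_t^*b$ is canonical. This happens for at most one $b$, because $\Pic^0B\to\Pic^0R$ is injective by Lefschetz's theorem.

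The exterior product with a basis of $H^0(K_R)$ is therefore a nonzero map $f_{t*}K_R\to Q$. By duality it is $\Tr(s\,\cdot)$ for a section $s$ of $f_t^*Q$. Thus
\begin{equation}\label{trace}
\Tr(s\omega)=0\quad\text{for all }\omega\in H^0(K_R),
\end{equation}
and on a general fibre of $f_t$ this determines $s$ up to a factor. The divisor $Z_t$ of $s$ has degree 8. Let $\cZ\subset\widetilde S$ be the horizontal divisor swept out by the $Z_t$.

We shall use linear forms on $\Pic\widetilde S$ of the shape
\[
\psi(D)=\Bigl(F-\sum c_j\varepsilon_j\Bigr)\cdot D .
\]
Note that $\psi(M)=M\cdot F$ for $M\in\Pic S$.

\begin{Lemma}\label{psi}
Suppose that $\psi$ vanishes on all components of the fibres of $\widetilde S\to\PP^1$. Then $\psi(\cZ)=0$, and for general $t$ the scheme $Z_t$ meets each fibre of $f$ in length at most 1.
\end{Lemma}

\begin{proof}
The form $\psi$ vanishes on every class which is trivial on the general $R_t$. One such class is $\cZ-f^*Q$, so $\psi(\cZ)=0$.

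Suppose that the general $R_t$ has a canonical fibre $f_t^*b$. Then $b$ is a rational function of $t$ with values in $B$, hence constant. So $K_S+R-f^*b$ is trivial on the general $R_t$, although $\psi$ takes the value 4 on it. Hence, for general $t$, the form $\Tr(s\,\cdot)$ is nonzero at every $b$. If $s$ vanished on a subscheme of length 2 of $f_t^*b$, then by \eqref{trace} the residual subscheme of length 2 would impose only one condition on $|K_R|$. This contradicts Lemma \ref{nonhyp}.
\end{proof}

\begin{Proposition}\label{crit}
Suppose that $\cZ$ is reduced, and that some $\psi$ vanishes on all components of $\cZ$ and of the fibres of $\widetilde S\to\PP^1$. Then for general $t$ the blow-up $X$ of $S$ in $Z_t$ is embedded in $\PP^4$, with degree 12, by
\[
H=\pi^*(K_S+R+f^*Q)-e_1-\dots-e_8 .
\]
\end{Proposition}

\begin{proof}
We have $H^2=20-8=12$, so \eqref{dp} vanishes. Let $R'\cong R_t$ be the strict transform. Division by $s$ identifies $H|_{R'}$ with $K_{R'}$, so there is an exact sequence
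\[
0\to \pi^*f^*(\kappa\otimes Q)\to\cO_X(H)\to K_{R'}\to0 .
\]
The coboundary takes values in $H^1(K_S\otimes f^*Q)=H^0(B,Q)$ and sends $\omega$ to $\Tr(s\omega)=0$. Hence $h^0(H)=2+3=5$. Since $\kappa\otimes Q$ and $K_{R'}$ are globally generated, $|H|$ defines a morphism $\varphi_t\colon X\to\PP^4$.

The two sections of $\kappa\otimes Q$ define a plane whose scheme theoretic preimage is $R'$, and $\varphi_t$ embeds $R'$ in this plane as a quartic. So $N(\varphi_t)\cap R'=\emptyset$. By Lemma \ref{psi} every component of a fibre of $X\to B$ meets $R'$, so none of them lies in $N(\varphi_t)$.

Suppose that $N(\varphi_t)$ is infinite for general $t$. The $\varphi_t$ form an algebraic family over an open subset of $\PP^1$. So there is a divisor $\mathcal D\subset S\times\PP^1$ whose general fibre $D_t$ satisfies
\[
D_t\cdot F>0,\qquad D_t\cap R_t\subset Z_t\quad\text{as sets}.
\]
Write $\cO(\mathcal D)=M\boxtimes\cO(m)$. The restriction of $\mathcal D$ to $\widetilde S\subset S\times\PP^1$ has class $M+m\widetilde R$ and is supported on $\cZ$ and on fibres. Applying $\psi$ gives $M\cdot F=0$, a contradiction. Now Lemma \ref{finite} applies.
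\end{proof}

We verify the hypothesis first for bielliptic surfaces, in coordinates. For $c\ne0,\pm4$ let $E'\subset\PP^1\times\PP^1$ be the curve
\[
(\alpha^2-1)(\beta^2-1)=c\,\alpha\beta .
\]
It is a double cover of the $\alpha$-line branched at the roots of $4\alpha^4+(c^2-8)\alpha^2+4$. These have cross ratio $c^2/(c^2-16)$, so $E'$ is smooth elliptic. The function $(\alpha^2-1)/\beta$ has divisor $2(\beta)_\infty-2(\alpha)_\infty$, and $(\beta)_\infty\not\sim(\alpha)_\infty$. So $u^2=(\alpha^2-1)/\beta$ defines a connected \'etale double cover $E\to E'$. Let $F$ be the elliptic curve $v^2=w-1/w$, with its 1-form $dy=dw/(vw)$. The maps
\begin{align*}
g(\alpha,\beta,u;\,w,v)&=(-\alpha,-\beta,-iu;\,-w,iv),\\
h(\alpha,\beta,u;\,w,v)&=(-1/\alpha,-1/\beta,-u\beta/\alpha;\,-1/w,-v)
\end{align*}
generate a group $G=\ZZ_4\times\ZZ_2$ acting on $E\times F$.

The three involutions induced on $\PP^1\times\PP^1$ fix the twelve points of $\{0,\infty\}^2$, $\{\pm1\}^2$ and $\{\pm i\}^2$, none of which lies on $E'$. So $G$ acts on $E$ by translations. On $F$, the map $h$ is a translation and $g^*dy=-i\,dy$. Thus $S=(E\times F)/G$ is bielliptic with group $\ZZ_4\times\ZZ_2$.

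Every such surface arises in this way. Indeed, it is determined by $E$ and the embedding $G\to E$, and these data are parametrized by an irreducible modular curve. As $j(E')\to\infty$ for $c\to0,\pm4,\infty$, our parameter line maps properly onto that curve.

The function
\[
\tau=\frac{w-\alpha}{uv\,(w-\beta)}
\]
is $G$-invariant. Its divisor on $S$ is $(A_1+\Theta_1)-(A_2+\Theta_2)$, where
\[
A_1=\{w=0,\infty\},\quad A_2=\{w=\pm1\},\quad \Theta_1=\{w=\alpha\},\quad\Theta_2=\{w=\beta\}.
\]
The $A_k$ are the two fibres of multiplicity 4, and $\Theta_k\equiv(1,1)$. So the curves $R_t=\{\tau=t\}$ have class $(2,1)$, and $R^2=R\cdot F=4$. There are four distinct base points: $p_1=A_1\cap\Theta_2$, $p_2=A_2\cap\Theta_1$, and two points $p_3,p_4$ with $w=\alpha=\beta$.

Consider the polynomial
\[
\gamma(w)=(1-\alpha\beta)(\alpha w^2+\beta)+(\beta^2-\alpha^2)w .
\]
It satisfies
\begin{equation}\label{values}
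\gamma(0)=\beta(1-\alpha\beta),\qquad\gamma(\pm1)=(1\mp\alpha)(1\pm\beta)(\alpha+\beta).
\end{equation}
Viewed as a form of degree $(2,2,2)$ in $\alpha,\beta,w$, it has a $G$-invariant divisor on $E\times F$. This descends to a curve $\Gamma\equiv(2,4)$ on $S$.

\begin{Lemma}\label{Gamma}
The curve $\Gamma$ is reduced and irreducible, and $\cZ$ is its strict transform $\widetilde\Gamma$.
\end{Lemma}

\begin{proof}
The common zeros of the coefficients of $\gamma$ are among the twelve fixed points. So $\Gamma$ contains no fibre of $f$. On $E'$ we have $(1-\alpha\beta)^2=(\alpha-\beta)^2+c\alpha\beta$, so the discriminant of $\gamma$ is
\[
(\alpha-\beta)^4-4c\,\alpha^2\beta^2=\alpha^2\beta^2\bigl((m-2)^2-4c\bigr),\qquad m=\alpha/\beta+\beta/\alpha .
\]
Substituting $\alpha=r\beta$ in the equation of $E'$ shows that the only finite branch values of $m$ are $\pm2$ and $\pm2-c$. At least one of $2\pm2\sqrt c$ is not among them. So the discriminant has a simple zero on $E$, and $\gamma=0$ is an integral curve in $E\times\PP^1$. By \eqref{values} it meets $w=0$ transversally at $\beta=0$. Its double cover in $E\times F$ is ramified there, and so is integral too.

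Next we compute $s$. Fix $t$ and a point $x\in E$, both general. We have
\[
u^2\tau^2=T(w):=\frac{w(w-\alpha)^2}{(w^2-1)(w-\beta)^2}.
\]
Put $T_0=u^2t^2$. The four points of $R_t$ over $x$ correspond to the roots $w_j$ of
\[
P(w)=w(w-\alpha)^2-T_0(w^2-1)(w-\beta)^2 .
\]
Let $dx$ be a nonzero regular 1-form on $E$, and let
\[
\phi_1=u\,\frac{\beta w-1}{w-\alpha},\qquad\phi_2=v\,\frac{w+\alpha}{w-\alpha}.
\]
The forms $\phi_k\frac{\tau}{\tau-t}\,dx\wedge dy$ are $G$-invariant and have poles only along $R_t$. Their residues are $\pm2\phi_k(w-\alpha)^2dx/(vP')$. Together with $dx$, they show that $H^0(K_{R_t})$ restricts on our fibre to the span of
\[
dx,\qquad\frac{(w-\beta)(\beta w-1)}{P'(w)}\,dx,\qquad\frac{w^2-\alpha^2}{P'(w)}\,dx .
\]
We claim that \eqref{trace} is solved by
\[
s_0=\frac{(w-\alpha)\gamma(w)}{(w^2-1)(w-\beta)}=T(w)\,\frac{(w-\beta)\gamma(w)}{w(w-\alpha)} .
\]

For the first form, note that $s_0/T$ is regular at the poles $1,-1,\beta$ of $T$. Its values there are $(1-\beta^2)(\alpha+\beta)$, the negative of this, and $0$. So $\sum s_0(w_j)$ is a polynomial in $T_0$ of degree at most 1 whose linear term vanishes. At $T_0=0$ it equals
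\[
s_0(0)+s_0(\infty)+2s_0(\alpha)=-\alpha(1-\alpha\beta)+\alpha(1-\alpha\beta)+0=0 .
\]
For the other two forms, apply the residue theorem to
\[
\frac{(w-\alpha)(\beta w-1)\gamma}{(w^2-1)P}\,dw\qquad\text{and}\qquad\frac{T_0(w-\beta)(w+\alpha)\gamma}{wP}\,dw .
\]
Apart from the $w_j$, the first has poles only at $\pm1$, with residues $\pm\frac12(\beta^2-1)(\alpha+\beta)$. The second has poles only at $0$ and $\infty$, with residues $\mp\alpha(1-\alpha\beta)$. This proves the claim.

So $s$ vanishes at the general point of $\Gamma$, that is, $\widetilde\Gamma\le\cZ$. By \eqref{values}, $\Gamma$ passes through $p_1$ and $p_2$ and is transversal there to $A_1$ and $A_2$. At $p_3,p_4$ we have $\gamma=\alpha(1-\alpha^4)\neq0$. Hence $\widetilde\Gamma\cdot\widetilde R=10-2=\cZ\cdot\widetilde R$, and $\cZ=\widetilde\Gamma$.
\end{proof}

\begin{Theorem}\label{b12}
Every bielliptic surface with group $\ZZ_4\times\ZZ_2$, blown up in 8 suitable points, embeds in $\PP^4$ as a smooth surface of degree 12 and sectional genus 11.
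\end{Theorem}

\begin{proof}
The class $(0,1)$ is not effective, and $A_1,A_2$ are the only curves of class $(1,0)$. So the $\Theta_k$ are irreducible, and $R_0,R_\infty$ are the only reducible members of the pencil. Each of their components has degree 2 over $B$ and passes simply through exactly one of $p_1,p_2$. Hence
\[
\psi(D)=(F-2\varepsilon_1-2\varepsilon_2)\cdot D
\]
vanishes on all fibre components. By Lemma \ref{psi} it vanishes on $\cZ$, which is integral by Lemma \ref{Gamma}. Proposition \ref{crit} gives the result.
\end{proof}

\begin{Theorem}\label{a12}
There are abelian surfaces which, blown up in 8 points, embed in $\PP^4$ as smooth surfaces of degree 12 and sectional genus 11.
\end{Theorem}

\begin{proof}
Let $\Theta$ be the curve $y^2=(x^2-x_1^2)(x^2-x_2^2)(x^2-x_3^2)$ with very general $x_k$, so that its two elliptic quotients are not isogenous. Put $\rho(x,y)=(-x,y)$, $B=\Theta/\rho$ and $w_k=(x_k,0)$. The Jacobian $J$ is fibred over $B$, with $\Theta$ as a bisection. The 2-torsion class $\eta=w_1-w_2$ does not come from $B$. So the corresponding double cover $\xi\colon S\to J$ has connected fibres $F$ over $B$.

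The smooth curve $R_0=\xi^{-1}\Theta$ has $R_0^2=R_0\cdot F=4$. The space $H^0(K_\Theta\otimes\eta)$ is spanned by a section $\sigma$ with divisor $w_1+w_2$, and the base points of $|R_0|$ are the four points $\xi^{-1}\{w_1,w_2\}$. The group $K\cong\ZZ_2^2$ of translations preserving the pencil permutes them transitively.

We first determine $\operatorname{NS}(S)$, which has rank 2. The elliptic curve $E$ complementary to $F$ satisfies $kE\equiv2R-F$ for some $k$. Here $k$ divides 8, and $k$ is odd because $F$ is primitive. So $E\cdot F=8$, and $E\cap F$ contains a point of order 4. Any line bundle $M$ on $S$ pulls back to an exterior product on $E\times F$ which is invariant under the kernel of $E\times F\to S$. Hence $4\mid M\cdot F$, and $\operatorname{NS}(S)=\ZZ R\oplus\ZZ F$.

Since $(R-mF)^2<0$ for $m\geq1$, all $R_t$ are irreducible. So Lemma \ref{psi} applies to the $K$-invariant form $\psi(D)=(F-\sum\varepsilon_j)\cdot D$.

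Now we compute $Z_0$. The bundle $f_{0*}K_{R_0}$ is the sum of the direct images of $K_\Theta$ and $K_\Theta\otimes\eta$. The two sections of $K_\Theta$ become dependent, to first order, only at the point of $B$ below the two points $\infty_\pm$ of $\Theta$. On the second summand, the exterior product with $\sigma$ is the trace against $\pm\rho^*\sigma$. Therefore
\[
Z_0=\xi^*(\infty_++\infty_-+\rho w_1+\rho w_2).
\]
These are eight distinct points, and none is a base point. So $\cZ$ is reduced and contains no $\varepsilon_j$. A fibre of $f$ contains at most two base points, since otherwise it would contain all four and lie in some $R_t$. By Lemma \ref{psi}, $\cZ$ therefore contains no strict transform of a fibre of $f$.

Finally let $\omega$ be the relative canonical bundle of $\widetilde S\to\PP^1$. On $S\times\PP^1$ we have
\[
0\to\cO\to\cO(R)\boxtimes\cO(1)\to\omega\to0 .
\]
So the direct image of $\omega$ on $B\times\PP^1$ has determinant $Q\boxtimes\cO(4)$, and its direct image on $\PP^1$ has degree 2. The sections $s$ thus fit together to a section of $f^*Q+2\widetilde R$.

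It follows that $\cZ$ is irreducible, or has two components whose images in $S$ have classes of the form $R+mF$. In the second case neither is $K$-invariant. For an invariant curve descends to $S/K$ and has square divisible by 8, while $(R+mF)^2=4+8m$. As $K$ preserves $\cZ$, it interchanges the two components. In both cases $\psi(\cZ)=0$ shows that $\psi$ vanishes on each component, and Proposition \ref{crit} applies.
\end{proof}

\section{Abelian surfaces of degree 13}

Here we need a hyperelliptic curve of genus 4 on a $(1,13)$-polarized abelian surface. As in the $(1,3)$ case of Bor\'owka and Sankaran \cite{BoS}, it is the divisor of an odd theta function. Hyperelliptic curves for the types $(1,d)$, $d\le15$, are studied in \cite{BGS}. We prove directly what we shall use.

\begin{Lemma}\label{theta}
There is an abelian surface $Y$ with a symmetric curve $\bar C$ such that $\bar C$ generates $\operatorname{NS}(Y)$, $\bar C^2=26$, and $\bar C$ has an ordinary fivefold point at the origin.
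\end{Lemma}

\begin{proof}
Let $\Omega$ be the set of Gaussian integers $v=m+ni$ with $m+n$ odd. Put $\epsilon(v)=(-1)^{(m+n-1)/2}i^{-n^2}$, so that $\epsilon(iv)=-i\epsilon(v)$. For $0<q<1$ and $k\in\ZZ[i]/(3+2i)$ let
\[
\theta_k(z_1,z_2)=\sum_{v\in\Omega,\ v\equiv k}\epsilon(v)\,q^{|v|^2}e^{vz_1+\bar vz_2}.
\]
These thirteen theta functions form a basis of the sections of a symmetric line bundle of type $(1,13)$. Since $\theta_k(-z)=-\theta_{-k}(z)$, the odd sections have the basis $\theta_0$, $\theta_k+\theta_{-k}$ of seven elements. Multiplicity at least 5 at the origin imposes six linear conditions on them.

It suffices to show that, for small $q$, these conditions are independent and the leading quintic of the solution has distinct roots. Both properties are open in the Siegel space, so they then hold for some surface of Picard number 1. We check them in the limit $q\to0$.

The shortest elements of $\Omega$ in the twelve nonzero classes are the unit multiples of $1$, $2+i$, $2-i$, one in each class. In the zero class they are the unit multiples of $3+2i$. Put
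\[
f_v^\pm=\sum_{\zeta^4=1}\zeta^{\mp1}e^{\zeta vz_1+\overline{\zeta v}z_2}.
\]
After rescaling, our basis converges to a basis of the span of $f^\pm_1$, $f^\pm_{2+i}$, $f^\pm_{2-i}$ and $f^+_{3+2i}$. We have $f_v^-(z_1,z_2)=f_{\bar v}^+(z_2,z_1)$ and, with $N=|v|^2$,
\[
\frac{f_v^+}{4v}=z_1+\frac N2z_1^2z_2+\frac{\bar v^4}{6N}z_2^3+\frac{v^4z_1^5+10N^2z_1^3z_2^2+5\bar v^4z_1z_2^4}{120}+\cdots
\]
The vectors $(1,N,\bar v^4/N)$ for $v=1,2+i,2-i$ are independent, and hence so are the six conditions. The solution is the combination of the $f_v^+/4v$, for $v=1,\,2+i,\,2-i,\,3+2i$, with coefficients
\[
26,\quad-32+4i,\quad-7-4i,\quad13 .
\]
Its leading term is $-4z_1\bigl((3-2i)z_1^4-26z_1^2z_2^2+(11+10i)z_2^4\bigr)$, which has distinct roots.
\end{proof}

The curve $\bar C$ is integral of arithmetic genus 14. So its normalization $j\colon C\to Y$ has genus at most $14-10=4$. Let $\iota$ be the involution of $C$ induced by $-1$. It fixes the five points $q_1,\dots,q_5$ over the origin. A symmetric divisor of type $(1,13)$ has odd multiplicity at 6 or 10 points of $Y[2]$ \cite[\S4.7]{BL}, and over each of them $\iota$ fixes a branch. So $\iota$ has at least ten fixed points.

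By Hurwitz's formula $C$ is hyperelliptic of genus 4, with Weierstrass points $q_1,\dots,q_5$ and five others $p_1,\dots,p_5$. In particular $j$ is an immersion, and the origin is the only singular point of $\bar C$.

Let $S$ be the kernel of $j_*\colon JC\to Y$. It is connected. Otherwise $j$ lifts along an isogeny $Y'\to Y$ of degree $k>1$. Since the Picard number is 1, the image in $Y'$ has square $26/k$. This must be 2, which is too small for genus 4. Thus $S$ is an abelian surface. The classes $q_k-q_l$ generate a subgroup of order 16 of $S[2]$, hence all of it.

Let $\sigma_k\colon S^kC\to Y$ be the sum map induced by $j$. The degree of $\sigma_2$ is $\bar C^2/2=13$. For general $y\in Y$ put
\[
X=\sigma_4^{-1}(y)\subset S^4C .
\]
This is a smooth surface. The Abel--Jacobi map of $S^4C$ is an isomorphism except that it contracts the lines $g^1_2+D$, $D\in S^2C$, and the plane $|2g^1_2|$. The surface $X$ meets this locus in the 13 disjoint lines with $\sigma_2(D)=y$. So $X$ is a translate of $S$ blown up in 13 points.

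\begin{Lemma}\label{sym}
Let $\lambda\colon S^4C\to S^4\PP^1=\PP^4$ be induced by the hyperelliptic map. Then $N(\lambda|_X)$ is finite.
\end{Lemma}

\begin{proof}
As $y$ is general, it is enough to show that, outside $\sigma_4^{-1}(Y[2])$, the map $(\lambda,\sigma_4)$ is injective and immersive off a set of dimension at most 2.

The map $\lambda$ ramifies along the divisors of those $D$ which contain a Weierstrass point $c$, or a pair $c+\iota c$. At a general point of such a divisor the kernel of $d\lambda$ is a line, and $d\sigma_4$ maps it onto $dj(T_cC)\ne0$. So $(\lambda,\sigma_4)$ is immersive off a set of dimension at most 2.

Two distinct points with the same image have the form $D_1+D_2$ and $D_1+\iota D_2$. Here $D_2$ has degree $k\ge1$, is disjoint from $\iota D_2$, and satisfies $\sigma_k(D_2)\in Y[2]$. The case $k=4$ has been removed. The case $k=1$ is impossible, since $j$ identifies only the points $q_l$.

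No nontrivial translation preserves $\bar C$, as it has just one singular point. So the only curve in a fibre of $\sigma_2$ is the $g^1_2$. This leaves finitely many $D_2$ for $k=2$. It also shows that the fibres of $\sigma_3$ have dimension 1. In both cases $D_1+D_2$ moves in dimension at most 2.
\end{proof}

\begin{Theorem}\label{a13}
The abelian surface $X$, with its 13 exceptional curves, embeds in $\PP^4$ as a smooth surface of degree 13 and sectional genus 14.
\end{Theorem}

\begin{proof}
Let $X_k$ be the restriction to $X$ of the divisor $p_k+S^3C$. The difference $X_k-X_l$ is the pullback of the 2-torsion bundle on $JC$ given by $p_k-p_l$. The Weil pairing of $p_k-p_l$ with a difference of two points $q_m$ is trivial, because the two pairs of Weierstrass points are disjoint. So this bundle pairs trivially with $S[2]$, which means that it is trivial on $S$.

Hence $X_1,\dots,X_5$ are the divisors of sections $x_1,\dots,x_5$ of one line bundle $H$. They have no common zero, since a divisor of degree 4 cannot contain five points. We get a morphism
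\[
\varphi=(x_1:\dots:x_5)\colon X\to\PP^4 .
\]
The divisors $2(p_k+S^3C)$ are the pullbacks under $\lambda$ of five independent hyperplanes. So in suitable coordinates $\lambda|_X=(x_1^2:\dots:x_5^2)$. Therefore $N(\varphi)\subset N(\lambda|_X)$, which is finite.

Now $H^2=X_1\cdot X_2=\deg\sigma_2=13$, and $H$ has degree 1 on each line $g^1_2+D$. The number \eqref{dp} is $13\cdot3-13\cdot3=0$, and Lemma \ref{finite} applies.
\end{proof}

\section{The possible degrees}

From now on $X\subset\PP^4$ is a smooth abelian or bielliptic surface. Then $L$ is ample. Since \eqref{dp} vanishes, $d\ge10$, with equality exactly if $X$ is minimal. Surfaces of degree 11 were studied by Popescu \cite{Po}. For completeness we give a short argument in the case we need.

\begin{Proposition}\label{eleven}
If $X$ is not minimal, then $d\ge12$.
\end{Proposition}

\begin{proof}
If $d=11$, then $(a_1,a_2)=(2,1)$ and $L^2=16$. The ideal $\pi_*\cO(-2e_1-e_2)$ is $\mathfrak m_1^2\cap\mathfrak m_2$, or locally $(y^2,xy,x^3)$. It defines a scheme $Z$ of length 4 which is not Gorenstein. Since $h^0(L)=8$ and $h^0(H)\ge5$, some nonzero linear form on $H^0(L|_Z)$ kills $H^0(L)$. This form factors through a Gorenstein subscheme $Z'$, of length at most 3.

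By the theorem of Beltrametti and Sommese \cite{BS}, which needs $L^2\ge13$, there is then an effective divisor $D$ meeting $Z'$ with
\[
LD-3\le D^2<LD/2<3 .
\]
The case $D^2=2$, $LD=5$ violates the Hodge index theorem. So $D^2=0$ and $LD\le3$. This gives an elliptic curve of degree at most 2 on $X$, which is absurd.
\end{proof}

For the rest of the paper $X$ has only exceptional lines. Let $Z\subset S$ be the set of the $n$ centres. Then
\[
n=\frac{d(d-10)}3,\qquad L^2=\frac{d(d-7)}3,\qquad\chi(H)=\frac{d(13-d)}6 .
\]

\begin{Lemma}\label{fib}
Let $S\to B$ be an elliptic fibration whose general fibre has degree $\delta\le4$ on $X$. Then $B$ is elliptic and $\chi(H)\ge2$. If $\delta=4$ and $\chi(H)=2$, then $H$ is the sum of two fibres and a plane curve.
\end{Lemma}

\begin{proof}
The fibre $A\equiv\mu A_1$ of a bielliptic surface has degree at least 6, so $B$ is elliptic. The direct image of $\cO_X(H)$ has rank $\delta$ and degree $\chi(H)$, as $H^1$ vanishes on all fibres. Elliptic curves of degree 3 or 4 are linearly normal, so the linear forms generate a subsheaf $W$ of full rank. It is not trivial, since $X$ spans $\PP^4$. Hence $2\le\deg W\le\chi(H)$.

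In the last case the kernel of $\cO_B^5\to W$ is a line bundle of degree $-2$. So the hyperplanes spanned by the fibres form a pencil, and each contains two fibres. The fixed part of this pencil lies in a plane.
\end{proof}

The space $V$ of linear forms generates $L\otimes I_Z$. Define a bundle $\cE$ of rank 4 on $S$ by
\[
0\to\cE^*\to V\otimes\cO_S\to L\otimes I_Z\to0 .
\]
Then $c_1(\cE)=L$ and $c_2(\cE)=d$. The map $V^*\otimes\cO_S\to\cE$ has cokernel $\cO_Z$, and its kernel at $x\notin Z$ is the point $x\in\PP^4$.

Let $\cQ$ be a torsion free quotient of $\cE$ of rank $r\in\{1,2,3\}$. We write
\[
\Lambda=c_1(\cQ),\qquad y=L\cdot\Lambda,\qquad k=\Lambda^2\le y^2/L^2 .
\]
The sheaf $\cK=(V\otimes\cO_S)/\cQ^*$ is torsion free and maps onto $L\otimes I_Z$. So it assigns to a general $x\in X$ a linear space $\Pi_x\ni x$ of dimension $4-r$. The Pl\"ucker coordinates of $\Pi_x$ are sections of $\Lambda$ with finitely many common zeros. Since $X$ spans $\PP^4$, the space $\Pi_x$ moves. Thus $h^0(\Lambda)\ge2$ and $y>0$.

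\begin{Lemma}\label{quot}
Let $d\ge15$.

\textup{(i)} If $r\ge2$, then $k\ge6$.

\textup{(ii)} If $r=3$, then $c_2(\cQ)=d-y+k\ge5$. In case of equality, either $k=10$, or $k=8$ and $|\Lambda|$ has a base point.
\end{Lemma}

\begin{proof}
(i) If $k=2$ or $4$, then $h^0(\Lambda)\le2$. So the $\Pi_x$ form a line in the Grassmannian, and all lie in one hyperplane. If $k=0$, then $\Pi_x$ is constant on the fibres of an elliptic fibration. These are then plane cubics, contrary to Lemma \ref{fib}.

(ii) The kernel of $\cE\to\cQ$ is the line bundle $L-\Lambda$, which gives the formula. The lines $\Pi_x$ sweep out a hypersurface $T\supset X$. The only smooth irregular surface on a hypersurface of degree at most 3 is the elliptic quintic scroll (\cite{Koe}; see also \cite{NR}). So $\deg T\ge4$.

A general $v\in V$ gives $\cK/\cO v=\Lambda\otimes I_W$, where $W$ is finite of length
\[
c_2(\cK)=k-c_2(\cQ^{**})\ge k-c_2(\cQ).
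\]
The space $V/v$ generates $\Lambda\otimes I_W$. It defines the map $\rho\colon x\mapsto\Pi_x\cap\{v=0\}$ onto the hyperplane section $T'$ of $T$. Hence
\[
\deg\rho\cdot\deg T'\le k-\operatorname{length}W\le c_2(\cQ).
\]
If $\deg\rho\ge2$, then $c_2(\cQ)\ge8$. If $\rho$ is birational, then $\deg T'\ge5$, because a quartic surface is birationally ruled or K3. Moreover $k\ge8$, because $h^0(\Lambda)\ge4$.

Suppose that $c_2(\cQ)=5$. Then $\rho$ is birational onto a quintic, $\cQ$ is locally free, and $W$ has length $k-5$. The sheaf $\mathcal Ext^1(\cK,\cO)$ is the cokernel of $V^*\otimes\cO\to\cQ$, so it is a quotient of $\cO_Z$. Thus $\cK$ is locally isomorphic to $\cO^2$ or to $\cO\oplus\mathfrak m$. As $V$ generates $\cK$, the scheme $W$ is reduced.

The general curve of the system $V/v$ is therefore smooth, of genus $1+k/2$. It is birational to a plane quintic, so $k\le10$. If $k=8$, then $V/v=H^0(\Lambda)$, and $W$ consists of three base points.
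\end{proof}

\begin{Theorem}\label{degrees}
A smooth abelian or bielliptic surface in $\PP^4$ with only exceptional lines has degree 10, 12, 13 or 15. Each of these degrees occurs for abelian surfaces.
\end{Theorem}

\begin{proof}
Existence follows from \cite{HM}, \cite{A1} and Theorems \ref{a12} and \ref{a13}. Since $3\mid d(d-10)$, it remains to exclude $d\ge16$.

Let the Harder--Narasimhan factors of $\cE$ with respect to $L$ have ranks $r_i$ and slopes $x_iL^2$, with $x_1$ the largest. All $x_i$ are positive, and $\sum r_ix_i=1$. Lemma \ref{flat} and the Hodge index theorem give
\[
L^2-2d=2\operatorname{ch}_2(\cE)\le L^2\sum r_ix_i^2 .
\]
Now $1-2d/L^2=(d-13)/(d-7)\ge1/3$. So $\cE$ is not semistable, and
\[
x_1>\sum r_ix_i^2\ge1-2d/L^2\ge1/3 .
\]
Hence $r_1\le2$. Let $\cQ$ be the quotient of $\cE$ by the first factor, so that $y=(1-r_1x_1)L^2$.

If $r_1=2$, then $y<4d-L^2=d(19-d)/3\le16$. Since $L^2\geq48$, this gives $k<6$, contrary to Lemma \ref{quot}(i).

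If $r_1=1$, then $\sqrt{6L^2}\le y<2d$ and $c_2(\cQ)\le d-y+y^2/L^2$. The right hand side is convex in $y$. Its values at the two ends are
\[
6+d-\sqrt{2d(d-7)}<6\qquad\text{and}\qquad\frac{d(19-d)}{d-7}<6 .
\]
By Lemma \ref{quot}(ii) we get $c_2(\cQ)=5$, and $(k,y)=(8,d+3)$ or $(10,d+5)$. For $d\ge16$ both violate $y^2\ge kL^2$.
\end{proof}

\section{The bielliptic case}

We keep the notation of the previous section, with $S$ bielliptic and $L\equiv(p,q)$. Elliptic curves on $X$ have degree at least 3, so
\begin{equation}\label{pq}
q\ge3,\qquad\nu p\ge3 .
\end{equation}

\begin{Lemma}\label{ss}
If $d=15$ and $L\equiv(5,4)$ or $(4,5)$, then $\cE$ is semistable with respect to $L$.
\end{Lemma}

\begin{proof}
Order the basis of $\operatorname{Num}S$ so that $L=[5,4]$. For a quotient with $\Lambda=[a,b]$ we have $a,b\ge0$, $y=4a+5b$ and $k=2ab$. We must show that $y\ge10r$.

Suppose $r=1$ and $y<10$. Since $h^0(\Lambda)\ge2$, the only possibility is that $|\Lambda|$ is a base point free pencil of class $[2,0]$. Then the $\Pi_x$ form a pencil of hyperplanes, whose fixed part $H-\Lambda$ is a plane curve. It has degree 7 and arithmetic genus 13 rather than 15, a contradiction.

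Suppose $r=2$ and $y<20$. By the previous case $\cQ$ is semistable. Lemmas \ref{quot}(i) and \ref{flat} give
\begin{equation}\label{rk2}
\Lambda=[3,1],\ [2,2]\text{ or }[1,3],\qquad c_2(\cQ)\ge2,
\end{equation}
with $y=17,18,19$ respectively. We return to this case below.

Suppose $r=3$ and $y<30$. Here $c_2(\cQ)=5+(2a-5)(b-2)$, so the inequalities of Lemma \ref{quot} leave $[2,2]$, $[3,2]$, $[4,2]$ and $[3,3]$. The first three have $c_2(\cQ)=5$ and $k=8,12,16$. They are excluded by Lemma \ref{quot}(ii), since a bundle of class $[2,2]$ is base point free by Reider's theorem \cite{Re}.

For $[3,3]$ we have $y=27$ and $c_2(\cQ)=6$. If $\cQ$ is semistable, Lemma \ref{flat} gives $h^0(\cQ)=3$. But a sheaf of rank $r$ with $c_1\ne0$ cannot be generated by $r$ sections off a finite set. If $\cQ$ is not semistable, it has a quotient as in \eqref{rk2} with $y<18$. The kernel has class $[0,2]$, so $c_2(\cQ)\ge[0,2]\cdot[3,1]+2=8$. This excludes $r=3$.

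In the situation of \eqref{rk2}, the kernel of $\cE\to\cQ$ is now semistable, because $\cE$ has no invertible subsheaf of degree greater than 10. Hence
\[
15\ge\tfrac14(L-\Lambda)^2+(L-\Lambda)\cdot\Lambda+c_2(\cQ).
\]
The first two terms add up to $14$, $13$, $15$ in the three cases. So $\Lambda=[2,2]$ and $c_2(\cQ)=2$. Then $h^0(\cQ)=2$ by Lemma \ref{flat}, which is again too small.
\end{proof}

\begin{Theorem}\label{types}
Let $X\subset\PP^4$ be a smooth bielliptic surface with only exceptional lines. Then one of the following holds:

\textup{(i)} $d=10$, $G=\ZZ_3\times\ZZ_3$ and $L\equiv(1,5)$;

\textup{(ii)} $d=12$, and $G=\ZZ_4\times\ZZ_2$ or $\ZZ_3\times\ZZ_3$;

\textup{(iii)} $d=15$, $G=\ZZ_3\times\ZZ_3$ and $L\equiv(2,10)$.

\noindent All three degrees occur. A minimal bielliptic surface has such a model $X$ if and only if its group is $\ZZ_3\times\ZZ_3$ or $\ZZ_4\times\ZZ_2$.
\end{Theorem}

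\begin{proof}
The existence statements follow from \cite{Se}, \cite{A1} and Theorem \ref{b12}. We go through the degrees of Theorem \ref{degrees}.

If $d=10$, then $pq=5$, and \eqref{pq} gives (i).

If $d=13$, then $L\equiv(1,13)$ and $L\cdot F\le3$. Since $\chi(H)=0$, this contradicts Lemma \ref{fib}.

If $d=12$, then $pq=10$, so $p\le2$ and $\nu\ge2$. Suppose that $G=\ZZ_2\times\ZZ_2$. Then $L\equiv(2,5)$, and by Lemma \ref{fib} there is a plane quartic $R\equiv H-2F$ on $X$. Now $R\cdot A=10-8=2$, so $|A|$ cuts a pencil of degree 2 on $R$. By Riemann--Roch its general member imposes only one condition on $\omega_R=\cO_R(1)$, which is absurd.

If $d=15$, then $pq=20$, and $\nu p\ge5$ by Lemma \ref{fib}. So either (iii) holds, or $L\equiv(5,4)$, or $L\equiv(4,5)$ with $\nu\ge2$. In the last two cases $\cE$ is semistable with $8c_2=3c_1^2$. By Lemma \ref{flat}, $h^0(\cE)=5$, so $H^0(\cE)=V^*$.

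Let $L\equiv(5,4)$. The bundle $\cE(-A_1)$ has ample determinant $(1,4)$ and $\chi=1$. So some nonzero element of $V^*$ vanishes along $A_1$. This means that $A_1$ is mapped to a point of $\PP^4$, a contradiction.

Let $L\equiv(4,5)$. This class is primitive, so $\cE$ is stable and projectively flat by Lemma \ref{flat}. Its pullback $\cE'$ to $E\times F$ is therefore semihomogeneous. With $L'=\det\cE'$, the translations $t_x$ satisfy
\[
t_{4x}^*\cE'\cong\cE'\otimes t_x^*L'\otimes L'^{-1}
\]
(see \cite{Muk}). Numerically $L'$ is an exterior product, of degree $5\mu$ on $E$. So $\cE'$ is invariant under $E[5]$.

By stability, for $x\in E[5]$ we get $t_x^*\cE\cong\cE\otimes P$, where $P$ is the line bundle of a character of $G$. Iterating $|G|$ times, a number prime to 5, we see that $\cE$ itself is invariant under $E[5]$. Hence so is $Z$, the locus where $H^0(\cE)$ fails to generate $\cE$.

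The group $E[5]$ acts freely on $S$, so the 25 points of $Z$ form one orbit. They lie on one reduced fibre of $S\to\PP^1$. Its strict transform on $X$ has degree at most $5\mu-25$. This is negative, since $\nu\ge2$ implies $\mu\le4$, and the proof is complete.
\end{proof}

\end{document}
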